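\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\shf}[1]{\mathscr{#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Projective normality of finite coverings]{Projective normality of finite coverings over an arbitrary rational surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C20, 14J26, 14E20; Secondary 14C05, 14F18}
\keywords{projective normality, adjoint divisor, finite covering, rational surface, Hilbert scheme}

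\begin{abstract}
Let $S$ be any smooth rational surface, $A$ an ample divisor with $K_S\cdot A<0$, and $\pi:X\to S$ a Galois covering of degree at least two with $X$ smooth. We prove that $K_X+k\pi^*A$ is very ample and normally generated for $k\ge3$, except possibly when $k=3$ and $A=-K_S$ on a del Pezzo surface of degree one. No section of $-K_S$ is required. The result extends to a large class of non-Galois coverings, and a Reider-type version holds over every base surface.
\end{abstract}

\maketitle

\section{Introduction}

A base point free divisor $L$ on a complex projective variety $X$ is \emph{normally generated} if the ring $\bigoplus_{m\ge0}H^0(X,mL)$ is generated in degree one. For very ample $L$ on a smooth variety, this says that $|L|$ gives a projectively normal embedding.

Mukai conjectured that $K_X+kA$ is normally generated whenever $A$ is an ample divisor on a smooth surface $X$ and $k\ge4$. This holds if $A$ is very ample, by Ein and Lazarsfeld \cite{EL}; Bangere and Lacini \cite{BL} treat the case where $A$ is base point free. Recently Caucci and Park \cite{CP} found a surface on which $K_X+5A$ is not normally generated. The problem is therefore to find the polarized surfaces for which a bound of this kind is true.

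Gallego and Purnaprajna \cite{GP} settled the case of anticanonical rational surfaces, and Rajaguru and Song \cite{RS} that of their minimal double coverings. Song \cite{Song} then considered a ramified cyclic covering $\pi:X\to S$ of a rational surface with $\dim|-K_S|\ge1$. He proved that $K_X+\pi^*A$ is very ample and normally generated if $A^2\ge7$ and $A\cdot C\ge3$ for all curves $C$, provided that $X$ is smooth and nonruled or that $K_X$ is nef. His proof uses the anticanonical system throughout, as well as the splitting of $\pi_*\OO_X$ into line bundles.

We dispense with both. A \emph{covering} will be a finite surjective morphism $\pi:X\to S$ of smooth projective surfaces. We call it \emph{evenly ramified} if, at each point of $X$, any two analytic branches of the ramification curve with the same image germ in $S$ have the same ramification index. This condition is mild. It holds for all Galois coverings, for coverings branched along a normal crossing curve, for coverings whose ramification indices are at most two, and for all coverings of degree at most four.

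\begin{corollary}\label{cor}
Let $S$ be a rational surface, $A$ an ample divisor with $K_S\cdot A<0$, and $\pi:X\to S$ an evenly ramified covering of degree at least two. Then $K_X+k\pi^*A$ is very ample and normally generated for every $k\ge3$, except possibly when $k=3$, $A=-K_S$ and $K_S^2=1$.
\end{corollary}

Every rational surface carries such divisors $A$, and every ample divisor qualifies if $-K_S$ is pseudo-effective. The bound $k\ge3$ is optimal. Indeed, take a rational elliptic surface polarized in degree one on the fibres, and let $X$ be a base change of it. Then $K_X+2\pi^*A$ has degree two on an elliptic curve.

The corollary is a special case of the main theorem.

\begin{theorem}\label{main}
Let $S$ be a rational surface and $A$ a divisor such that $A\cdot C\ge3$ for all curves $C$ and $K_S\cdot A\le-2$. Exclude the case $K_S^2=1$, $A=-3K_S$. Let $\pi:X\to S$ be an evenly ramified covering, let $P_1,P_2$ be nef divisors on $X$, and put $L_i=K_X+\pi^*A+P_i$. Then the multiplication map
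\begin{equation}\label{mult}
H^0(X,L_1)\otimes H^0(X,L_2)\longrightarrow H^0(X,L_1+L_2)
\end{equation}
is surjective. Moreover $L_1$ is normally generated, and it is very ample unless $\pi$ is an automorphism of $\PP^2$ and $L_1$ is trivial.
\end{theorem}

If $-K_S$ is effective, the hypothesis on $K_S\cdot A$ is automatic. In the excluded case the statement fails for $\pi=\mathrm{id}$; nonruled cyclic coverings of that pair are covered by \cite{Song}.

The method also applies to irrational bases. For an ample $\QQ$-divisor $A$ on any surface $S$, consider the condition
\begin{equation}\label{star}
A\cdot(A-K_S)>0,\qquad 9A^2\big((A-K_S)^2-16\big)\ge\big(A\cdot(A-K_S)\big)^2.
\end{equation}
Call a curve $\Gamma$ an \emph{obstruction for $A$} if
\[
2A\cdot\Gamma<A\cdot(A-K_S)\quad\text{and}\quad A\cdot\Gamma<2p_a(\Gamma)+2 .
\]

\begin{theorem}\label{general}
Let $S$ be any surface and $A$ a divisor with $A^2\ge16$ and $A\cdot C\ge3$ for all curves $C$. Suppose that $A$ satisfies \eqref{star} and has no obstruction. Then the conclusions of Theorem \ref{main} hold for every evenly ramified covering of $S$.
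\end{theorem}

For example, suppose $K_S\equiv0$ and $A=kA_0$ with $A_0$ ample and $k\ge4$. Then $A^2\ge32$, so \eqref{star} holds. An obstruction would satisfy $A\cdot\Gamma-3\le\Gamma^2<A\cdot\Gamma/2$ by the Hodge index theorem. This gives $A\cdot\Gamma\le5$ and $\Gamma^2\ge1$, hence $A^2\le25$, which is false. So Mukai's bound holds for pulled-back polarizations on evenly ramified coverings of K3, Enriques, abelian and bielliptic surfaces.

We do not treat the singular coverings allowed in \cite{Song}. We also do not prove that the hypothesis on $K_S\cdot A$, or that of even ramification, is necessary in Theorem \ref{main}. The latter is used only in Step 3 of Proposition \ref{residual}.

The proof restricts sections of $L_1\boxtimes L_2$ from $X\times X$ first to $X\times_SX$ and then to the diagonal. This factorization was used in \cite{BL} for maps to projective space. For the first restriction we apply Kawamata--Viehweg vanishing to a nef divisor coming from the Hilbert scheme $S^{[2]}$. The divisor is obtained from the positivity lemma of Bayer and Macr\`i \cite{BM}, following the strategy of \cite{BHL}. The closest earlier result is that of Bertram, Fleck, Pan and Sullivan \cite[Thm.~7.2]{BFPS}. It requires $A-K_S$ to be ample, which we cannot assume. For the second restriction, averaging over a Galois group yields only sections that vanish on the ramification divisor. We instead filter by multiplier ideals, using an extension argument in the spirit of Demailly \cite{Dem}. The extremal case, in which $S$ has an anticanonical curve of degree three, is handled at the end of Section 4.

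\section*{Conventions and notation}
The ground field is $\mathbb C$. Surfaces are smooth and projective unless stated otherwise. A curve on a surface is a nonzero effective divisor. We use the same symbol for a divisor and its line bundle.

Let $\widetilde{S\times S}$ be the blow-up of $S\times S$ along the diagonal, with exceptional divisor $E$, and put
\[
\Lambda_A=A\boxtimes A-2E .
\]
The double covering $\widetilde{S\times S}\to S^{[2]}$ pulls back classes $A_{(2)}$ and $\delta$ to $A\boxtimes A$ and $E$. Here $-\delta$ is the determinant of the tautological bundle $\OO_S^{[2]}$. If $A$ is very ample, then $A_{(2)}-\delta$ is the pull-back of the Pl\"ucker class under the secant line map. It is therefore nef, and it is ample if $S$ contains no line.

By the cone theorem, $K_S+A$ is nef whenever $A$ is ample and $A\cdot C\ge3$ for all curves $C$.

\section{Preliminaries}

\subsection{Divisors on rational surfaces}

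\begin{lemma}\label{numerics}
Let $(S,A)$ be as in Theorem \ref{main}, with $S$ of Picard number at least three. Put $a=A^2$ and $b=-K_S\cdot A$.
\begin{enumerate}
\item $A$ is ample, $A+3K_S$ is nef, $a\ge16$, and the inequalities \eqref{star} hold strictly.
\item If $A$ has an obstruction, then $-K_S$ is effective and $b=3$.
\item If $-K_S$ is effective and $b=3$, then $K_S^2\le0$ and $a\ge18$. Moreover, every curve $\Gamma$ with $2A\cdot\Gamma<a+b$ and $A\cdot\Gamma\le2p_a(\Gamma)+2$ belongs to $|-K_S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Riemann--Roch $A$ is effective, so $a>0$ and $A$ is ample. The $K_S$-negative extremal rays are spanned by $(-1)$-curves, so $A+3K_S$ is nef. Intersecting it with $A$ and with itself gives
\[
a\ge3b,\qquad a\ge6b-9K_S^2 .
\]
The second inequality in \eqref{star} reads
\begin{equation}\label{star2}
8a+16b+9K_S^2-144\ge b^2/a ,
\end{equation}
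and $b^2/a\le b/3$. Note that if $K_S^2\ge0$, then $-K_S$ is effective and so $b\ge3$.

If $K_S^2\le0$, then $a\ge18$. The left side of \eqref{star2} is at least $64b-63K_S^2-144$, which exceeds $b/3$.

If $K_S^2\ge1$, the Hodge index theorem gives $b^2\ge aK_S^2\ge3bK_S^2$. For $b=3$ this forces the excluded case, so $b\ge4$. The left side of \eqref{star2} is then at least $40b-135>b/3$. If $b\ge6$, then $a\ge18$. If $b\in\{4,5\}$, then $K_S^2=1$ and $a\ge6b-9$, so $a\ge16$ because $a\equiv b\pmod 2$. This proves (1) and the first claims of (3).

Now let $\Gamma$ satisfy $2A\cdot\Gamma<a+b$ and $A\cdot\Gamma\le2p_a(\Gamma)+j$, where $j=1$ for (2) and $j=2$ for (3). Then $p_a(\Gamma)\ge1$. The divisor $G=K_S+\Gamma$ has $\chi(G)=p_a(\Gamma)$ and $h^2(G)=0$, so it is effective. Put $x=A\cdot G$; then $x<a/2$. We have $G^2\le x^2/a$, and $-K_S\cdot G\le x/3$ because $A+3K_S$ is nef. Since $2p_a(\Gamma)=G\cdot(G-K_S)+2$, we obtain
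\[
x\Big(\frac23-\frac xa\Big)\le2+j-b\le1 .
\]
Suppose $G\ne0$, so that $3\le x<a/2$. The left side is positive, hence $(j,b)$ is $(1,2)$ or $(2,3)$. In both cases $K_S^2\le0$ and $a\ge18$. By concavity the left side is then at least $\min(2-9/a,\,a/12)\ge3/2$, a contradiction. Thus $\Gamma\in|-K_S|$. For $j=1$ we also get $b=A\cdot\Gamma\le3$.
\end{proof}

\subsection{Stability conditions}\label{stab}

Let $A$ be an ample $\QQ$-divisor on a surface $S$. Put $\beta=(K_S-A)/2$ and $\ch^\beta=e^{-\beta}\ch$. For an object of $D^b(S)$ write
\[
r=\ch_0,\qquad d=A\cdot\ch_1^\beta,\qquad h=\ch_2^\beta .
\]
Let $\mathrm{Coh}^\beta(S)$ be the tilt of $\mathrm{Coh}(S)$ at the slope $d/r=0$. For $w>0$, the central charge $Z_w=wr-h+id$ defines a Bridgeland stability condition $\sigma_w$ with this heart and with slope $(h-wr)/d$. Its walls are locally finite. We use the following facts.

\begin{enumerate}
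\item[(S1)] A $\sigma_w$-semistable object satisfies $d^2\ge2A^2rh$. The ideal sheaf of a finite subscheme is $\sigma_w$-semistable for $w\gg0$, provided that $d>0$. See \cite[\S6]{MS}.
\item[(S2)] For a family $\shf E$ of $\sigma_w$-semistable objects of class $v$ over a projective curve $T$, the number
\[
\ell\cdot T=\mathrm{Im}\big(-Z_w(R\pr_{S*}\shf E)/Z_w(v)\big)
\]
is nonnegative \cite[Lemma 3.3]{BM}.
\item[(S3)] For rational $w$, the stack of $\sigma_w$-semistable objects of class $v$ has a proper good moduli space. The class $\ell$ is the pull-back of a nef real numerical Cartier class on that space. See \cite[\S7]{AHH} and \cite[\S21]{BLMNPS}.
\end{enumerate}

\subsection{Multiplication maps on an anticanonical curve}

\begin{lemma}\label{cubic}
Let $\pi:X\to S$ be a covering, and let $D\in|-K_S|$ be an integral curve with $D^2\le0$. Put $D'=\pi^*D$. For $i=1,2$, let $N_i$ be a divisor on $X$ with $N_i\cdot C\ge3\deg(C/D)$ for every component $C$ of $D'$, and put $\shf V_i=\pi_*\OO_{D'}(K_X+N_i)$. Then $H^1(\shf V_i)=0$, and the map
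\[
H^0(\shf V_1)\otimes H^0(\shf V_2)\to H^0(\shf V_1\otimes\shf V_2)
\]
is surjective.
\end{lemma}

\begin{proof}
The sheaves $\shf V_i$ are vector bundles on $D$, and $\omega_D$ is trivial. Write $\shf V$ and $N$ for either pair. By duality $\shf V^\vee=\pi_*\OO_{D'}(D'-N)$. Fix a line bundle $\eta$ of degree $3$ on $D$.

\smallskip
\emph{Claim A: $\Hom(\shf V,\eta\otimes\fm_x)=0$ for every $x\in D$.}

A nonzero homomorphism dualizes to a nonzero map $\psi:\fm_x^\vee\to\pi_*\OO_{D'}(\lambda)$, where $\lambda=\pi^*\eta+D'-N$. Put $s=\psi(1)\ne0$. Write $D'=C_1+C_2$, where $C_1$ is the largest subdivisor on which $s$ vanishes. Then $s$ is a section of $\OO_{C_2}(\lambda-C_1)$ with finitely many zeros, so
\[
0\le(\lambda-C_1)\cdot C_2=(\pi^*\eta-N)\cdot C_2+C_2^2\le C_2^2 .
\]
By the Hodge index theorem, the intersection form on the components of $D'$ is negative definite if $D^2<0$. If $D^2=0$, it is negative semidefinite, with radical spanned by the connected components of $D'$. Hence $s$ has no zero on $C_2$, and $C=(C_2)_{\rm red}$ is a union of connected components of $D'_{\rm red}$.

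The image of $\psi$ in $\pi_*\OO_{C_1}(\lambda)$ is generically zero, hence zero. Dividing by $s$ therefore gives a map $\fm_x^\vee\to\pi_*\OO_C$ with $1\mapsto1$. The trace of $\pi$ induces a map $\pi_*\OO_C\to\OO_D$ that sends $g$ to the function
\[
y\mapsto\sum_{p\in C\cap\pi^{-1}(y)}\deg_p(\pi)\,g(p).
\]
It takes $1$ to a positive integer. Thus $\OO_D$ is a direct summand of $\fm_x^\vee$. This is impossible, since $\fm_x^\vee$ is torsion free of rank one and strictly contains $\OO_D$.

\smallskip
\emph{Claim B: every nonzero torsion-free quotient $\shf Q$ of $\shf V$, of rank $r$, has $\chi(\shf Q)>2r$.}

Otherwise $\dim\Hom(\shf Q,\eta)\ge3r-\chi(\shf Q)\ge r$. Choose $r$ independent homomorphisms. The resulting map $\shf Q\to\eta^{\oplus r}$ is not an isomorphism, as the Euler characteristics differ. So it fails to be surjective at some point $x$. A nonzero combination of the homomorphisms then has image in $\eta\otimes\fm_x$, contrary to Claim A.

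\smallskip
Let $\varphi:D\to\PP^1$ be a double covering with involution $\iota$, and put $\xi=\varphi^*\OO(1)$. By Claim B and duality, $H^1(\shf V_i)=H^1(\shf V_i\otimes\xi^{-1})=0$. Hence $\varphi_*\shf V_i$ is globally generated, and $H^0(\shf V_1)\otimes H^0(\shf V_2)$ surjects onto $H^0(\varphi_*\shf V_1\otimes\varphi_*\shf V_2)$. Consider the exact sequence
\[
0\to\varphi_*(\shf V_1\otimes\iota^*\shf V_2\otimes\xi^{-2})\to\varphi_*\shf V_1\otimes\varphi_*\shf V_2\to\varphi_*(\shf V_1\otimes\shf V_2)\to0 .
\]
By duality it remains to prove that $\Hom(\shf V_1,\iota^*\shf V_2^\vee\otimes\xi^2)=0$. Suppose a nonzero map has image $\shf Q$ of rank $r$. Then $\chi(\shf Q)>2r$. The dual map $\iota^*\shf V_2\to\shf Q^\vee\otimes\xi^2$ is generically surjective, so Claim B also gives $4r-\chi(\shf Q)>2r$. These inequalities are incompatible.
\end{proof}

\section{Construction of nef divisors, vanishing on the fibre product}

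Let $A$ be an ample $\QQ$-divisor on $S$ satisfying \eqref{star}. In the notation of \S\ref{stab}, the ideal sheaf $\shf I_\zeta$ of a subscheme $\zeta$ of length two has
\[
r=1,\qquad d=d_0:=\tfrac12A\cdot(A-K_S)>0,\qquad h=w_0:=\tfrac18(A-K_S)^2-2>0 .
\]
Condition \eqref{star} says that $18A^2w_0\ge d_0^2$.

\begin{proposition}\label{walls}
\begin{enumerate}
\item Suppose that $\shf I_\zeta$ is not $\sigma_{w_0}$-semistable. Then there are an obstruction $\Gamma$ for $A$ and a finite subscheme $\zeta'$ such that $\shf I_{\zeta'}(-\Gamma)\subset\shf I_\zeta$ and
\[
A\cdot\Gamma+2\,\mathrm{length}(\zeta')<2p_a(\Gamma)+2 .
\]
\item On curves in the $\sigma_{w_0}$-semistable locus of $S^{[2]}$, the class $\ell$ agrees with $(A_{(2)}-2\delta)/2d_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $a=A^2$. By (S1) there is a wall $w_1>w_0$ with an exact sequence
\[
0\to\shf E\to\shf I_\zeta\to\shf G\to0
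\]
of nonzero $\sigma_{w_1}$-semistable objects of the same slope $(w_0-w_1)/d_0$. Write this slope as $-\lambda/a$ with $\lambda>0$. Both $\shf E$ and $\shf G$ have $d>0$, and $\shf E$ is a torsion-free sheaf, of rank $n\ge1$ say.

Put $R=(\lambda^2+2aw_1)^{1/2}>\lambda$. For a semistable object of this slope, (S1) reads $(d+\lambda r)^2\ge R^2r^2$. If $n\ge2$, it follows that
\[
d(\shf E)+\lambda n\ge Rn,\qquad d(\shf G)-\lambda(n-1)\ge R(n-1).
\]
Adding gives $d_0+\lambda\ge3R$. On the other hand $(d_0+\lambda)^2=R^2+d_0^2-2aw_0$. Therefore
\[
d_0^2-2aw_0\ge8R^2>16aw_0,
\]
contrary to \eqref{star}.

So $n=1$, and $\shf E=\shf I_{\zeta'}(-\Gamma)$ is a subsheaf of $\shf I_\zeta$ with $0<A\cdot\Gamma<d_0$. The sheaf $\shf G$ has rank zero and negative slope. Hence
\[
0>2h(\shf G)=\Gamma\cdot(A-K_S-\Gamma)-4+2\,\mathrm{length}(\zeta'),
\]
which is the required inequality.

(2) Let $T$ be such a curve and $\shf Z\subset T\times S$ the universal subscheme. We have $Z_{w_0}(\shf I_\zeta)=id_0$ and $\mathrm{Re}\,Z_{w_0}(\OO_S)=-2$. On classes of rank zero, Riemann--Roch gives $h=\chi+A\cdot c_1/2$. Thus
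\[
d_0\,(\ell\cdot T)=\mathrm{Re}\,Z_{w_0}(R\pr_{S*}\shf I_{\shf Z})=-2\chi(\OO_T)+\chi(\OO_{\shf Z})+\tfrac12A_{(2)}\cdot T .
\]
Finally $\chi(\OO_{\shf Z})=2\chi(\OO_T)-\delta\cdot T$.
\end{proof}

\begin{proposition}\label{nefbig}
Under the hypotheses of Theorem \ref{general}, $\Lambda_A$ is nef and big.
\end{proposition}

\begin{proof}
Nefness follows from Proposition \ref{walls} and (S2). Put $a=A^2$ and $\kappa=K_S\cdot A$. The Segre classes of the normal bundle $T_S$ of the diagonal give
\[
\Lambda_A^4=6a(a-16)-64\kappa-16\big(K_S^2-c_2(S)\big).
\]
We have $|\kappa|\le a$, by \eqref{star} and the nefness of $K_S+A$. If $c_2(S)<0$, then $S$ is ruled over a curve of genus at least two and $K_S^2-c_2(S)<0$. So in all cases
\[
K_S^2-c_2(S)\le\max(K_S^2,0)\le\kappa^2/a\le|\kappa| .
\]
If $\kappa<0$, this gives $\Lambda_A^4\ge48|\kappa|>0$. If $\kappa\ge0$, then \eqref{star} and the Hodge index theorem give $(a-\kappa)^2\ge18a$, so $a-\kappa\ge18$. Hence $\Lambda_A^4\ge108(\kappa+2)-80\kappa>0$.
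\end{proof}

For the rest of this section, $A$ is an integral divisor, $\pi:X\to S$ is a covering, and $L_i=K_X+\pi^*A+P_i$ with $P_i$ nef. Put
\[
\shf L=L_1\boxtimes L_2,\qquad Y=X\times_SX\subset X\times X,
\]
and let $\Delta\subset Y$ be the diagonal of $X$. Since $\pi$ is flat and generically \'etale, $Y$ is a reduced local complete intersection with conormal bundle $\Omega_S|_Y$.

\begin{proposition}\label{nadel}
Suppose that on some smooth projective birational model over $\widetilde{S\times S}$, the pull-back of $\Lambda_A$ is numerically equivalent to $\Lambda'+\Xi$, where $\Lambda'$ is a nef and big $\mathbb R$-divisor and $\Xi$ is an effective $\mathbb R$-divisor. Then there is an ideal $\shf J\subset\shf I_Y$ with $H^1(\shf L\otimes\shf J)=0$ and with the following property.

Let $\tau$ be a local section of $\shf I_Y$ with nonzero differential at a given point, and let $0<\varepsilon\le1$. Suppose that near this point
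\begin{equation}\label{local}
v(\Xi)\le(1-\varepsilon)\big(v(\tau)-v(\shf I_Y)\big)
\end{equation}
for all divisorial valuations $v$ on $X\times X$. Then $\shf J=\shf I_Y$ near the point.

In particular, $\shf J=\shf I_Y$ outside the union of a finite set and the locus lying over the image of $\mathrm{Supp}\,\Xi$ in $S\times S$.
\end{proposition}

\begin{proof}
Take a log resolution $\mu:W\to X\times X$ that maps to the given model. Let $E_W$ and $\Xi_W$ be the pull-backs of $E$ and $\Xi$, so that $\shf I_Y\OO_W=\OO_W(-E_W)$. Put
\[
\shf J=\mu_*\OO_W\big(K_{W/X\times X}-2E_W-\lfloor\Xi_W\rfloor\big).
\]
Kawamata--Viehweg vanishing on $W$ gives $H^1(\shf L\otimes\shf J)=0$. The ideal $\shf J$ lies in the multiplier ideal of $\shf I_Y^2$. Since $\shf I_Y$ is locally generated by two elements, Skoda's theorem \cite[\S9.6]{Laz} gives $\shf J\subset\shf I_Y$.

Write $\alpha(v)$ for the log discrepancy of $v$. To obtain $\shf I_Y\subset\shf J$, it suffices to have $\alpha(v)>v(\shf I_Y)+v(\Xi)$ for all $v$. By \eqref{local}, the right side is at most
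\[
\varepsilon v(\shf I_Y)+(1-\varepsilon)v(\tau)\le v(\tau).
\]
The divisor $\{\tau=0\}$ is smooth, so $\alpha(v)>v(\tau)$ unless $v$ is the order along this divisor. In that case $v(\shf I_Y)=0$, and the inequality holds as well.

For the last claim take $\varepsilon=1$. A function $\tau$ exists near $(p,p')$ unless $d\pi$ vanishes at both $p$ and $p'$. Since $\pi$ is finite, $d\pi$ vanishes at only finitely many points.
\end{proof}

Next we pass from $Y$ to the diagonal.

\begin{proposition}\label{residual}
Suppose that $\pi$ is evenly ramified, $K_S+2A$ is ample, and $\Omega_S(2A)$ is nef. Then $H^1(\shf L\otimes\shf I_\Delta/\shf I_Y)=0$.
\end{proposition}

\begin{proof}
We may assume $\deg\pi\ge2$. Let $R\subset X$ be the reduced ramification curve, and let $\Theta$ run over the one-dimensional components of $R\times_SR$. Away from these curves, $Y$ is smooth in codimension one.

Near a general point of $\Theta$, choose analytic coordinates $(z,u)$ on $S$ in which $\pi$ is given on the two factors by
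\[
(z,x)\mapsto(z,x^e),\qquad (z',y)\mapsto(z',y^{e'}),\qquad e,e'\ge2 .
\]
With $\tau=z-z'$ we have $\shf I_Y=(\tau,x^e-y^{e'})$. If $\Theta\subset\Delta$, then $e=e'$ and we take $\shf I_\Delta=(\tau,x-y)$.

Let $v_\Theta$ be the monomial valuation centred at $\Theta$ that gives $\tau,x,y$ the weights $1,1/e,1/e'$. It does not depend on the coordinates. Put
\[
o_\Theta(g)=v_\Theta(g)+\frac1e+\frac1{e'} .
\]
For $0<c\le1$, let $\fa_c$ be the ideal of functions with $o_\Theta\ge c$ for all $\Theta$. Define $\fa_{>c}$ by the strict inequalities. Both ideals contain $\shf I_Y$. Put
\[
\shf K_c=\shf L\otimes(\fa_c\cap\shf I_\Delta)/\shf I_Y,\qquad \shf K_{>c}=\shf L\otimes(\fa_{>c}\cap\shf I_\Delta)/\shf I_Y .
\]
This is a finite filtration of $\shf L\otimes\shf I_\Delta/\shf I_Y$. It suffices to show that $H^1(\shf K_1)=0$, and that $H^1(\shf K_c/\shf K_{>c})=0$ for $c<1$.

\smallskip
\emph{Step 1: $H^1(\shf K_1)=0$.}
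Let $Z$ be the closure of $Y\setminus\Delta$. By adjunction $\shf L|_Y=\omega_Y\otimes\shf M$, where $\shf M$ is the sum of $P_1\boxtimes P_2$ and the pull-back of $K_S+2A$. So $\shf M$ is ample on $Y$, and $\shf L\otimes\shf I_\Delta/\shf I_Y=\omega_Z\otimes\shf M$.

Let $n:\bar Z\to Z$ be the normalization. Let $\OO_{Z'}\subset n_*\OO_{\bar Z}$ consist of the functions that take a single value over the general point of each $\Theta$. Taking differences of values embeds $\shf T=n_*\OO_{\bar Z}/\OO_{Z'}$ into a direct sum of direct images of structure sheaves of smooth projective curves finite over $Z$. Hence $Z'$ is Cohen--Macaulay and $H^0(\shf T\otimes\shf M^{-1})=0$. By Mumford's vanishing theorem for normal surfaces \cite{Mum67}, $H^1(\bar Z,\shf M^{-1})=0$. Therefore $H^1(Z',\shf M^{-1})=0$, and by duality $H^1(\omega_{Z'}\otimes\shf M)=0$.

It remains to see that $\shf K_1=\omega_{Z'}\otimes\shf M$. Both are subsheaves of $\omega_Z\otimes\shf M$ defined by conditions at the generic points of the curves $\Theta$. There, $\omega_{Z'}$ consists of the forms in $\omega_Z$ with at most simple poles on $\bar Z$. On the transversal curve $x^e=y^{e'}$, the form $g\,dx/y^{e'-1}$ has at most simple poles on all branches exactly when $o_\Theta(g)\ge1$. Indeed, a nonzero weighted homogeneous polynomial of weight less than one cannot vanish on all the branches.

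\smallskip
\emph{Step 2: extension of leading terms.}
Fix $c<1$. Taking leading terms embeds $\shf K_c/\shf K_{>c}$ into a direct sum indexed by the curves $\Theta$. The leading terms along $\Theta$ are weighted homogeneous polynomials $Q(x,y)$ of weight $c-1/e-1/e'$, with coefficients rational sections of $\shf L|_\Theta$. They are divisible by $x-y$ if $\Theta\subset\Delta$. Fix $\Theta$ and a nonzero such polynomial $Q$ with constant coefficients.

Let $\gamma:T\to\Theta$ be a finite morphism from a smooth projective curve. There is an exact sequence of vector bundles
\[
0\to\shf N\to\Omega_S|_T\to\shf N'\to0,
\]
where $\shf N$ is generically spanned by $du$. After enlarging $T$, we may assume that $\shf N=\shf N_0^{ee'}$ for a line bundle $\shf N_0$. We may also assume that the generic identifications $u=x^e$ and $u=y^{e'}$ have roots over $T$, chosen equal if $\Theta\subset\Delta$.

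Take a local generator $\nu$ of $\shf N_0$ near any point of $T$, and complete $\nu^{ee'}$ to a local basis of $\Omega_S|_T$. These choices normalize the leading forms $x,y,\tau$. Under the normalization, the basis, viewed in $\shf I_Y/\shf I_Y^2$, has leading forms $x^e-y^{e'}$ and $\tau$. For a holomorphic one-form $\eta$ on an open set of $T$, consider the leading term
\begin{equation}\label{lead}
Q(x,y)\,dx\wedge dy\wedge d\tau\wedge\eta .
\end{equation}
It depends linearly on $\eta$, on $\nu^{cee'}$, and on the generator of $\shf N'$. Taking the trace from $T$ to $\Theta$, we obtain a map from $\gamma_*(\omega_T\otimes\shf H)$ to the leading terms along $\Theta$, where
\[
\shf H=\shf N'\otimes\shf N_0^{cee'}\otimes\big((\pi^*A+P_1)\boxtimes(\pi^*A+P_2)\big)|_T .
\]
As $Q$ varies, the images span all leading terms along $\Theta$ of the kind described above. The hypotheses give
\[
\deg\shf H\ge(1-c)\deg\shf N'(2A)+c\deg(K_S+2A)|_T>0,
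\]
so $H^1(T,\omega_T\otimes\shf H)=0$.

We claim that each leading term so obtained comes from a local section of $\shf L\otimes\fa_c$ with $o_{\Theta'}>c$ for all $\Theta'\ne\Theta$. Put $t=1+c$. Take a log resolution $\mu:W\to X\times X$ of $\shf I_Y$, with $\shf I_Y\OO_W=\OO_W(-G)$, on which each $v_{\Theta'}$ is a multiple of the order along a prime divisor $G_{\Theta'}$. If $m$ is the multiplicity of $G_{\Theta'}$ in $G$, then a top form with coefficient $g$ has order $m(1+o_{\Theta'}(g))-1$ along $G_{\Theta'}$. Consider the sequence
\[
0\to\omega_W(-\lfloor tG\rfloor)\to\omega_W(-\lfloor tG\rfloor+G_\Theta)\to\omega_{G_\Theta}(-\lfloor tG\rfloor)\to0 .
\]
By local vanishing \cite[Thm.~9.4.1]{Laz}, $R^1\mu_*$ of the first term is zero. So local sections of $\mu_*$ of the third term lift to forms with the required orders.

A leading term determines a rational section of the third term. Since $G$ has simple normal crossings, this section is regular exactly when its squared modulus, weighted by $|\shf I_Y|^{-2t}$, is locally integrable on $G_\Theta$. Here $|\shf I_Y|$ is the norm of a set of local generators. Integrability can be tested over the general points of $\Theta$, where $G_\Theta$ is birationally fibred in weighted projective planes. For \eqref{lead}, the measure is comparable, uniformly near each point of $T$, to the product of $|\eta|^2$ with the measure induced on the weighted projective plane by
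\[
\frac{|Q(x,y)\,dx\wedge dy\wedge d\tau|^2}{\big(|\tau|^2+|x^e-y^{e'}|^2\big)^t} .
\]
The second factor does not depend on the point of $T$. It has finite mass, because $t<2$ and the locus $\tau=x^e-y^{e'}=0$ is smooth of codimension two away from the origin. So \eqref{lead} is integrable, and so is its trace. This proves the claim.

\smallskip
\emph{Step 3: correction along the diagonal.}
Let $g$ be an extension given by Step 2, written in a local trivialization of $\shf L$. We modify it so that it lies in $\shf I_\Delta$. Only points $(p,p)\in\Delta$ need attention. Put $g_0=g|_\Delta$.

Let $R_0$ be a component of $R$, of ramification index $e_0$. Along the diagonal of $R_0$ we have $o(g)\ge c$, and the leading term of level $c$ is divisible by $x-y$. Hence $\ord_{R_0}(g_0)>ce_0-2$.

Now let $\Theta'$ pass through $(p,p)$. A branch of $\Theta'$ there projects to two branches of $R$ at $p$ with the same image. Since $\pi$ is evenly ramified, their indices are equal, say to $e_0$. Therefore
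\[
o_{\Theta'}(\pr_2^*g_0)>\frac{ce_0-2}{e_0}+\frac2{e_0}=c .
\]
So near $(p,p)$, the function $g-\pr_2^*g_0$ lies in $\fa_c\cap\shf I_\Delta$ and has the same leading terms of level $c$ as $g$.

We have thus constructed maps $\gamma_*(\omega_T\otimes\shf H)\to\shf K_c/\shf K_{>c}$, finitely many of which together have a cokernel of finite length. All these sheaves are supported on curves, and the sources have no $H^1$. Hence $H^1(\shf K_c/\shf K_{>c})=0$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}

We keep the notation of Section 3. We first note that the surjectivity of \eqref{mult}, for all nef $P_1$ and $P_2$, implies the other assertions. By the cone theorem $L_1$ is nef. Taking $P_2=P_1+(m-1)L_1$ shows that the section ring of $L_1$ is generated in degree one. If $X\not\simeq\PP^2$, then $K_X+\frac23\pi^*A$ is nef, so $L_1$ is ample. It is then very ample \cite[p.~38]{Mum69}. If $X\simeq\PP^2$, then $S\simeq\PP^2$, and $L_1$ is very ample or trivial. In the latter case $(\pi^*A)^2=9$, so $\deg\pi=1$.

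The map \eqref{mult} is surjective if $H^1(\shf L\otimes\shf I_\Delta)=0$. Since $K_S+A$ is nef, $K_S+2A$ is ample. By Proposition \ref{residual}, it therefore suffices to prove
\begin{equation}\label{goal}
\Omega_S(2A)\text{ is nef}\qquad\text{and}\qquad H^1(\shf L\otimes\shf I_Y)=0 .
\end{equation}

Both statements hold if $\Lambda_A$ is nef and big. Indeed, restricting $\Lambda_A$ to $E=\PP(\Omega_S)$ shows that $\Omega_S(A)$ is nef. Proposition \ref{nadel} with $\Xi=0$ gives an ideal $\shf J$ of finite colength in $\shf I_Y$, so $H^1(\shf L\otimes\shf I_Y)=0$. Together with Proposition \ref{nefbig}, this proves Theorem \ref{general}.

Now let $(S,A)$ be as in Theorem \ref{main}. There are three cases.

\medskip
Case I: $-K_S$ is not effective, or $K_S\cdot A\ne-3$.

\medskip
If $S$ has Picard number at least three, Lemma \ref{numerics} shows that Theorem \ref{general} applies. Otherwise $S$ is $\PP^2$ or a Hirzebruch surface, and $A$ is the sum of a nef divisor and $3A_0$ for some very ample $A_0$. Then
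\[
\Lambda_A=2(A_0\boxtimes A_0-E)+(A-2A_0)\boxtimes(A-2A_0)
\]
is nef and big.

\medskip
In the two remaining cases, $-K_S$ is effective and $K_S\cdot A=-3$. Then $S$ has Picard number at least three, and every member of $|-K_S|$ is integral. By Lemma \ref{numerics}, $K_S^2\le0$ and $A^2\ge18$. The divisor $H=K_S+A$ has $H\cdot C\ge2$ for all curves $C$, because $3H=2A+(A+3K_S)$. It is very ample by Reider's theorem \cite{Reider}. Moreover $2A$ falls under Case I, so $\Lambda_{2A}$ is nef, and hence so is $\Omega_S(2A)$.

We shall find an ideal $\shf J$ as in Proposition \ref{nadel} and a sum $\Sigma$ of anticanonical curves such that
\begin{equation}\label{support}
\mathrm{Supp}(\shf I_Y/\shf J)\subset(\pi^{-1}(\Sigma)\times X)\cup(\text{a finite set}).
\end{equation}
Let us first show that this proves \eqref{goal}. Enlarging $\shf J$ by a sheaf of finite length preserves the vanishing of $H^1$, so we may discard the finite set. Then $\shf I_Y(-m\pi^*\Sigma\times X)\subset\shf J$ for $m\gg0$. Hence the map
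\begin{equation}\label{zero}
H^1\big(\shf L\otimes\shf I_Y(-m\pi^*\Sigma\times X)\big)\to H^1(\shf L\otimes\shf I_Y)
\end{equation}
is zero. We show that it is also surjective.

Put $\shf F_i=\pi_*L_i$, and push forward to $S\times S$. The quotient of the two sheaves in \eqref{zero} has a filtration with graded pieces $\shf I_{\Delta_S}\otimes(\shf V\boxtimes\shf F_2)$. Here $\shf V=\shf F_1(-jD)|_D$ with $j\ge0$ and $D\in|-K_S|$. There is an exact sequence
\[
0\to\shf I_{\Delta_S}\otimes(\shf V\boxtimes\shf F_2)\to\shf V\boxtimes\shf F_2\to\shf V\otimes\shf F_2\to0 .
\]
As $A$ and $A-D=H$ are ample, Kodaira vanishing on $X$ gives $H^1(\shf F_2)=H^1(\shf F_2(-D))=0$. In particular $H^0(\shf F_2)\to H^0(\shf F_2|_D)$ is surjective. Since $D^2\le0$, Lemma \ref{cubic} applies to $\shf V$ and $\shf F_2|_D$. It shows that $H^1(\shf V\boxtimes\shf F_2)=0$ and that the sequence is exact on global sections. So the graded pieces have no $H^1$, and \eqref{zero} is surjective. This gives \eqref{goal}.

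It remains to establish \eqref{support}.

\medskip
Case II: $K_S\cdot A=-3$ and $\dim|-K_S|\ge1$.

\medskip
Here $K_S^2=0$, and $|-K_S|$ defines a fibration $f:S\to\PP^1$. The pull-back to $\widetilde{S\times S}$ of the diagonal of $\PP^1$ has the form $E+\Phi$ with $\Phi$ effective. Since $A=H-K_S$, we have
\[
\Lambda_A\equiv(H\boxtimes H-E)+\Phi .
\]
The embedding by $H$ contains no line, so $H\boxtimes H-E$ is ample. For small $\varepsilon>0$ we apply Proposition \ref{nadel} with
\[
\Lambda'=H\boxtimes H-E+\varepsilon\Phi,\qquad\Xi=(1-\varepsilon)\Phi .
\]
Let $\Sigma$ be the sum of the fibres of $f$ over the critical values of $f\circ\pi$. Outside $\pi^{-1}(\Sigma)\times X$, the divisor $X\times_{\PP^1}X$ is smooth. Its local equation $\tau$ lies in $\shf I_Y$ and satisfies \eqref{local} with equality. Off this divisor, both $\shf J$ and $\shf I_Y$ are trivial. This proves \eqref{support}.

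\medskip
Case III: $K_S\cdot A=-3$ and $|-K_S|$ consists of a single curve $D$.

\medskip
Put $A'=(1-\varepsilon)A$ for a small rational $\varepsilon>0$. By Lemma \ref{numerics}(1), $A'$ satisfies \eqref{star}. An obstruction $\Gamma$ for $A'$ has $2A\cdot\Gamma<A\cdot(A-K_S)$. For small $\varepsilon$ it therefore also has $A\cdot\Gamma\le2p_a(\Gamma)+2$. By Lemma \ref{numerics}(3), $\Gamma=D$.

Apply Proposition \ref{walls}(1) to $A'$. The inequality there reads $3(1-\varepsilon)+2\,\mathrm{length}(\zeta')<4$, so $\zeta'$ is empty. Hence $\shf I_\zeta$ is semistable for every $\zeta$ in the open set $U\subset S^{[2]}$ of subschemes not contained in $D$. The complement of $U$ has codimension two.

By (S3), $U$ maps to a proper moduli space. Choose a birational morphism $p:V\to S^{[2]}$ from a smooth projective variety, which is an isomorphism over $U$ and resolves this map. By Proposition \ref{walls}(2), there is a nef $\mathbb R$-divisor $N$ on $V$ that has the same degree as $A'_{(2)}-2\delta$ on all complete curves in $U$. General complete intersection curves lie in $U$, and their classes span $N_1(S^{[2]})$. So $p_*N\equiv A'_{(2)}-2\delta$. By the negativity lemma \cite[Lemma 3.39]{KM},
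\[
p^*(A_{(2)}-2\delta)\equiv\big(N+\varepsilon p^*A_{(2)}\big)+\Xi_0 ,
\]
where $\Xi_0$ is effective and $p$-exceptional. The first summand is nef and big.

Pulling back to a model over $\widetilde{S\times S}$ gives a decomposition as in Proposition \ref{nadel}, in which $\Xi$ lies over $D\times D$. Thus \eqref{support} holds with $\Sigma=D$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
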